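\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\inte}{int}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Isospectral hyperbolic surfaces of every infinite type}
\author{Claude}
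\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every hyperbolic structure on a surface of infinite genus is length isospectral to a continuum of quasiconformally distinct structures on the same surface, and that every closed hyperbolic surface is isospectral to a continuum of its infinite covers. We also construct one discrete length spectrum which is realized by a continuum of quasiconformally distinct structures on each infinite-type surface. This answers a question of Fanoni and Fisac.
\end{abstract}
\maketitle

\section{Introduction}

The lengths of the primitive closed geodesics of a hyperbolic surface $X$ form a multiset $\LL(X)$, the length spectrum of $X$. Two surfaces are isospectral when these multisets agree. As in \cite{fanoni}, our hyperbolic surfaces are complete and of the first kind.

Among surfaces of finite type, the length spectrum leaves little freedom. It fixes the topology (Huber \cite{huber}, M\"uller \cite{mueller}) and allows only finitely many isometry types (McKean \cite{mckean}, M\"uller \cite{mueller}), and just one for a generic closed surface (Wolpert \cite{wolpert}). Isospectral pairs do exist, by the constructions of Vign\'eras \cite{vigneras} and Sunada \cite{sunada}, but the size of an isospectral family of closed surfaces is bounded in terms of the genus (Buser \cite[Chapter 13]{buser}, Parlier \cite{parlier}).

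For surfaces of infinite type there is no such bound. Fanoni \cite{fanoni} proved two theorems in this direction. First, on an infinite-type surface without planar ends there is, for each $n$, an infinite-dimensional family of structures each belonging to an isospectral family of size at least $n$. Second, on an infinite-genus surface with self-similar space of ends there is an infinite-dimensional family of structures each isospectral to uncountably many quasiconformally distinct ones. These structures are specially built, and their spectra are not \emph{discrete}: they have infinitely many closed geodesics of bounded length.

Structures with discrete spectrum exist on all infinite-type surfaces, by work of Basmajian and Kim \cite{bk}, and their isospectral families were recently studied by Fanoni and Fisac \cite{ff}. They found arbitrarily large finite families on infinite-genus surfaces without planar ends, and showed that Sunada's method gives only finite families when the spectrum is discrete. They asked whether some other method gives infinite ones.

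We show here that isospectral families of the largest possible size are the rule. A \emph{puncture} is an isolated planar end. We call an infinite-type surface \emph{flute-like} if it has finite genus and all but finitely many of its ends are punctures. There are only countably many flute-like surfaces, and no surface of infinite genus is among them.

\begin{thmintro}\label{thm:covers}
Let $S$ be an infinite-type surface which is not flute-like, and let $Y$ be any hyperbolic surface, of finite or infinite type. If $S$ has a puncture, assume that $Y$ has a cusp. Then $S$ carries $\cont$ hyperbolic structures which are isospectral to $Y$ and pairwise not quasiconformal.

Each of these structures is a cover of $Y$, and the covering map induces a length-preserving bijection between the sets of primitive closed geodesics.
\end{thmintro}

Up to isometry there are only $\cont$ hyperbolic surfaces, so this cardinality is optimal. Taking for $Y$ a structure on $S$ itself, we get:

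\begin{corintro}\label{cor:every}
Let $S$ be an infinite-type surface which is not flute-like, for instance any surface of infinite genus. Then \emph{every} hyperbolic structure on $S$ is isospectral to $\cont$ pairwise not quasiconformal hyperbolic structures on $S$.
\end{corintro}

This contains both theorems of \cite{fanoni}. It needs no assumption on the ends of an infinite-genus surface, and it replaces the special families by the whole moduli space. In particular, the analogue of Wolpert's theorem fails at every point of that space. Taking $Y$ closed, we see that the length spectrum does not even detect compactness:

\begin{corintro}\label{cor:closed}
Let $Y$ be a closed hyperbolic surface and $S$ an infinite-type surface without punctures. Then $Y$ is isospectral to $\cont$ pairwise not quasiconformal hyperbolic structures on $S$.
\end{corintro}

The spectrum of a closed surface is discrete, so this answers the question of Fanoni and Fisac. Our second theorem answers it on all infinite-type surfaces at once, the flute-like ones included.

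\begin{thmintro}\label{thm:universal}
There is a discrete multiset $\LL$ such that every infinite-type surface carries $\cont$ pairwise not quasiconformal hyperbolic structures with length spectrum $\LL$.
\end{thmintro}

Neither hypothesis of Theorem \ref{thm:covers} can be dropped from the statement about covers (Remark \ref{rmk:sharp}). We do not know whether Corollary \ref{cor:every} holds for flute-like surfaces.

\subsection{Tools for the proofs}
To prove Theorem \ref{thm:covers} we look for subgroups of $\pi_1(Y)$ with two properties. They should meet every hyperbolic conjugacy class, so that each primitive closed geodesic has a closed lift of the same length. They should also be malnormal, at least as far as hyperbolic elements are concerned, so that there is no other closed lift.

Proper subgroups meeting every conjugacy class were constructed by Wiegold \cite{wiegold} in free groups and by Gelander \cite{gelander} in convergence groups. From them we take the idea of inserting the classes one at a time, as free factors, by ping-pong. Their results do not control the number of lifts or the topology of the cover. To keep malnormality at each insertion we prove a combination theorem (Proposition \ref{prop:combination}). It is in the spirit of known results on malnormal subgroups and free products in hyperbolic groups, such as those of Kapovich \cite{kapovich} and Minasyan \cite{minasyan}. We give a direct proof, since we must allow cusps and infinitely generated groups, and must choose where the new factor is attached.

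For Theorem \ref{thm:universal} we build many surfaces simultaneously, and repeatedly give each of them the lengths that it lacks and another one has. As in \cite{bk}, the spectrum stays discrete because later pieces carry only long geodesics. In both proofs we make the limit surface of the first kind by choosing the attaching positions, much as Basmajian and \v{S}ari\'c \cite{bs} do by choosing twists.

\section{Preliminaries}\label{sec:prelim}

All surfaces are connected and orientable. A surface has \emph{finite type} if its fundamental group is finitely generated, and \emph{infinite type} otherwise. Subsurfaces are closed subsets with compact boundary.

\subsection{Topology}
We use freely the classification of surfaces by genus and ends \cite{richards}. It shows that a flute-like surface is determined by its genus and by the number $k\geq1$ of its ends which are not punctures. The one with genus zero and $k=1$ is the \emph{flute surface}.

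Let $S$ be an infinite-type surface without boundary. A finite-type subsurface $\Sigma\subset S$ is \emph{admissible} if $\chi(\Sigma)<0$ and each component of $S\ssm\inte\Sigma$ has infinite type and connected boundary. We write $U_\beta$ for the component bounded by a curve $\beta\subset\partial\Sigma$. An \emph{extension} of $\Sigma$ along $\beta$ is an admissible subsurface $\Sigma\cup Q$, where $Q\subset U_\beta$ is a subsurface with $Q\cap\Sigma=\beta$. The extension is \emph{elementary} if $Q$ is
\begin{enumerate}[(a)]
\item a once-punctured annulus,
\item a pair of pants, with three boundary curves, or
\item a two-holed torus.
\end{enumerate}

\begin{lemma}\label{lem:topology}
Let $\Sigma\subset S$ be admissible.
\begin{enumerate}
\item $\Sigma$ has an elementary extension along each of its boundary curves.
\item If $S$ is not flute-like, $\Sigma$ has an elementary extension of kind (b) or (c). If $S$ is flute-like, $\Sigma$ has an extension by a twice-punctured annulus.
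\item Any compact set $Z\subset S$ lies in the interior of a subsurface obtained from $\Sigma$ by finitely many elementary extensions.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an extension of kind (a) along $\beta$ if $U_\beta$ has a puncture, and one of kind (c) if $U_\beta$ has positive genus. There is one of kind (b) if $U_\beta$ has two ends which are not punctures: split its ends into two clopen sets separating these two. A planar $U_\beta$ without punctures has no isolated end, so (1) follows. If $S$ is not flute-like, some $U_\beta$ has infinite genus or infinitely many ends which are not punctures. If $S$ is flute-like, every $U_\beta$ has infinitely many punctures. This gives (2).

For (3), first make an elementary extension along each curve of $\partial\Sigma$, and take a finite-type subsurface containing the result and $Z$ in its interior. Add bands until each complementary component has connected boundary, and then add the complementary components of finite type. We get an admissible subsurface $\Sigma'$. Each component of $\Sigma'\ssm\inte\Sigma$ has negative Euler characteristic, exactly one boundary curve in $\partial\Sigma$, and at least one other. It can therefore be built from that curve by attaching pieces of kind (c), one for each handle, then pieces of kind (a), one for each puncture, and then pairs of pants. The intermediate subsurfaces are admissible, since each of their boundary curves separates $S$ and cuts off a surface containing a component of $S\ssm\inte\Sigma'$.
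\end{proof}

\subsection{Hyperbolic geometry}
Let $\HH$ be the hyperbolic plane, and fix a point $o\in\HH$. By a \emph{Fuchsian group} we mean a discrete \emph{torsion-free} subgroup $A<\mathrm{PSL}_2(\R)$. We write $\Lambda(A)\subset\partial\HH$ for its limit set, $\Omega(A)=\partial\HH\ssm\Lambda(A)$, $\CH(A)\subset\HH$ for the convex hull of $\Lambda(A)$, and $C(A)=\CH(A)/A$ for the convex core. The group is of the \emph{first kind} if $\Omega(A)=\emptyset$, and of the \emph{second kind} otherwise. A \emph{hyperbolic surface} is a quotient $\HH/G$ with $G$ of the first kind; all its punctures are cusps. Closed geodesics are unoriented. The attracting and repelling fixed points of a hyperbolic isometry $\eta$ are denoted by $\eta^+$ and $\eta^-$, and a hyperbolic element of a group is \emph{primitive} if it is not a proper power in that group.

We will use the following standard facts, for which we refer to \cite{beardon}.
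\begin{itemize}
\item In a Fuchsian group, two nontrivial elements with a common fixed point lie in a common cyclic subgroup. Hence the axis of a primitive hyperbolic element $\eta$ has stabilizer $\gen\eta$, and no element sends $\eta^-$ to $\eta^+$, as it would have order two.
\item If $G$ is of the first kind, the axes of its hyperbolic elements are dense in the space of geodesics of $\HH$.
\item If $A$ is of the second kind, $\Lambda(A)$ is nowhere dense and $A$ acts freely and properly discontinuously on $\HH\cup\Omega(A)$. So the translates of a compact subset of $\HH\cup\Omega(A)$ accumulate only on $\Lambda(A)$.
\item If $A$ is finitely generated, $\HH/A$ has discrete length spectrum, and $A$ has a finite-sided Dirichlet polygon whose closure meets $\Lambda(A)$ only in parabolic fixed points.
\end{itemize}
If $A$ is nontrivial and finitely generated, $\HH/A$ is the union of $C(A)$ and finitely many funnels. Each point of $\Omega(A)$ lies at infinity of a lift of one funnel, and we say that it \emph{faces} the geodesic bounding this funnel. When $A$ is cyclic and hyperbolic, $C(A)$ is a closed geodesic with a funnel on each side. When $A$ is cyclic and parabolic, $C(A)$ is empty, and we regard $\HH/A$ as one funnel with a cusp in place of its boundary geodesic.

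For a subgroup $A$ of a given Fuchsian group $G$, let $\GG(A)$ be the set of geodesics of $\HH$ having both endpoints in $g\Lambda(A)$ for some $g\in G$.

\begin{lemma}\label{lem:fg}
Let $G$ be a Fuchsian group and $A<G$ a finitely generated subgroup of the second kind.
\begin{enumerate}
\item Suppose that a sequence $p_n\in\HH$ projects into a compact subset of $\HH/G$. After passing to a subsequence, there are $a_n\in A$ such that $a_np_n$ converges to a point of $\HH\cup\Omega(A)$.
\item If a hyperbolic element $\gamma\in G$ has a fixed point in $\Lambda(A)$, a nontrivial power of $\gamma$ lies in $A$.
\item The set $\GG(A)$ is closed and nowhere dense in the space of geodesics.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $a_np_n$ in a Dirichlet polygon as above, and make it converge in $\HH\cup\partial\HH$. If the limit were the fixed point of a parabolic element $q\in A$, then $d(a_np_n,qa_np_n)$ would tend to zero. This is impossible, as the injectivity radius of $\HH/G$ is bounded below on compact sets.

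Note that if moreover $d(p_n,\CH(A))\to0$, the limit lies in $\HH$, because the closure of $\CH(A)$ misses $\Omega(A)$.

(2) Say $\gamma^+\in\Lambda(A)$. This is not a parabolic fixed point, so $\Lambda(A)$ has at least two points. For $p$ on the axis of $\gamma$ we have $d(\gamma^np,\CH(A))\to0$. So a subsequence of $a_n\gamma^np$ converges in $\HH$, and by discreteness $a_n\gamma^n=a_m\gamma^m$ for some $n\neq m$.

(3) Suppose that $g_n\CH(A)$ contains a point $q_n$ of a fixed compact set. Then a subsequence of $a_ng_n^{-1}q_n$ converges in $\HH$, so by discreteness two of the cosets $g_nA$ coincide. Thus $\GG(A)$ is a locally finite union of translates of the set of geodesics with both endpoints in $\Lambda(A)$, which is closed and nowhere dense.
\end{proof}

Two hyperbolic surfaces are \emph{quasiconformal} if some homeomorphism between them is quasiconformal. The only property of such maps that we need is the following classical one (see for instance \cite{emm}).

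\begin{thm}\label{thm:qi}
For every quasiconformal homeomorphism $\theta:\HH\to\HH$ there is a constant $\kappa$ such that $d(\theta(x),\theta(y))\leq\kappa\, d(x,y)+\kappa$ for all $x,y\in\HH$.
\end{thm}

\section{Surfaces with a given topology}\label{sec:construction}

We will obtain our surfaces as increasing unions of convex cores. This section describes the part of the construction which is common to both theorems.

\subsection{Attaching a group}\label{sec:attach}
Let $A$ and $B$ be nontrivial finitely generated Fuchsian groups of the second kind. Let $\eta$ be a hyperbolic isometry with $\eta^+\in\Omega(A)$ and $\eta^-\in\Omega(B)$. For $N\geq1$ set
$$B_N=\eta^{2N}B\eta^{-2N}\qquad\text{and}\qquad F_N=\gen{A,B_N}.$$
We use upper half-plane coordinates in which $\eta(z)=\lambda z$ with $\lambda>1$. Let $D_s=\{|z|\leq s\}$ and $E_s=\{|z|\geq s\}$, including their ideal points. These half-planes form neighborhood bases of $\eta^-=0$ and $\eta^+=\infty$. So we can fix $c>1$ such that
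$$\Lambda(A)\cup Ao\cup\bigcup_{a\in A\ssm\{1\}}aE_c\subset\{|z|<c\}\qquad\text{and}\qquad \Lambda(B)\cup\bigcup_{b\in B\ssm\{1\}}bD_{1/c}\subset\{|z|>1/c\}.$$
Write $r=\lambda^N$, and assume that $N$ is large enough that $r>c$. Consider the compact sets
$$P_N^-=\Lambda(A)\cup\bigcup_{a\in A\ssm\{1\}}aE_r\ \subset D_c,\qquad\qquad P_N^+=\Lambda(B_N)\cup\bigcup_{b\in B_N\ssm\{1\}}bD_r\ \subset E_{r^2/c}.$$

The following is Klein's combination. Let $M_N$ be the geodesic $\{|z|=r\}$, and let
$$W_A=\HH\ssm A\cdot\{|z|>r\},\qquad W_B=\HH\ssm B_N\cdot\{|z|<r\}.$$
The surfaces $W_A/A$ and $W_B/B_N$ are obtained from $\HH/A$ and $\HH/B_N$ by removing an embedded open half-plane bounded by $M_N$. Gluing them along $M_N$ gives a complete surface of curvature $-1$, with fundamental group $A*B_N$ and with holonomy the natural map onto $F_N$. Hence $F_N=A*B_N$ is a Fuchsian group and the glued surface is $\HH/F_N$.

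The $F_N$-translates of $M_N$, which we call \emph{walls}, cut $\HH$ into \emph{tiles}, the translates of $W_A$ and $W_B$. The stabilizers of $W_A$, $W_B$ and $M_N$ are $A$, $B_N$ and the trivial group. All walls other than $M_N$, and all tiles other than $W_A$ and $W_B$, lie in $P_N^-\cup P_N^+$. In particular $F_No\subset Ao\cup P_N^-\cup P_N^+$, and therefore
\begin{equation}\label{eq:limit}
\Lambda(F_N)\subset P_N^-\cup P_N^+\subset D_c\cup E_{r^2/c}
\qquad\text{and}\qquad
\Lambda(F_N)\subset\Lambda(A)\cup A\cdot E_r.
\end{equation}

\begin{lemma}\label{lem:attach}
Let $R>0$ and let $I$ be an open interval containing $\eta^+$. For all large $N$, the group $F_N=A*B_N$ is of the second kind and the following hold.
\begin{enumerate}
\item There is a closed interval $V\subset I$ containing $\Lambda(B_N)$ such that $\Lambda(F_N)\subset\Lambda(A)\cup A\cdot V$, and every nontrivial element of $B_N$ maps $\partial\HH\ssm V$ into the interior of $V$.
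\item The cores $C(A)$ and $C(B_N)$ embed disjointly in $C(F_N)$, which is their union with a pair of pants. This pair of pants is bounded by the geodesic of $C(A)$ faced by $\eta^+$, the geodesic of $C(B_N)\cong C(B)$ faced by $\eta^-$, and a new boundary geodesic. If $A$ or $B$ is cyclic and parabolic, the corresponding geodesic is replaced by a cusp.
\item Every element of $F_N\ssm A$ moves $o$ by more than $R$.
\item If $u\in F_N$ is hyperbolic and not conjugate in $F_N$ into $A$ or $B_N$, then its translation length exceeds $R$, and the axis of one of its $F_N$-conjugates joins $P_N^-$ to $P_N^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:limit}, $F_N$ is of the second kind and (1) holds with $V=E_r\cap\partial\HH$.

The half-plane removed from $\HH/A$ lies in the funnel determined by $\eta^+$, and similarly for $B$. Gluing what remains of these two funnels gives a pair of pants with one boundary curve deleted. The corresponding end contains a half-plane, so it is a funnel and not a cusp. The rest of $\HH/A$ and $\HH/B_N$ is unchanged. This proves (2).

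The distance from $M_N$ to $D_c\cup E_{r^2/c}$ is $\log(r/c)$, which exceeds $R$ for large $N$. If $u\in F_N\ssm A$, the segment from $o$ to $uo$ leaves $W_A$ through a wall $aM_N$ with $a\in A$. Since $a^{-1}o\in D_c$, we have $d(o,aM_N)>R$, which gives (3).

Let $u$ be as in (4). Its axis is not contained in a tile, as otherwise $u$ would stabilize that tile. (The axis is not a wall, by \eqref{eq:limit}.) So after conjugating we may assume that it crosses $M_N$. By \eqref{eq:limit} it joins $P_N^-$ to $P_N^+$, and the translation length is at least $d(M_N,uM_N)>R$.
\end{proof}

\subsection{Models}
Let $S$ be an infinite-type surface. A \emph{model} for $S$ is a quadruple $\m=(A,\Sigma,\varphi,R)$. Here $A$ is a finitely generated Fuchsian group of the second kind, $\Sigma\subset S$ is admissible, $\varphi:\Sigma\to C(A)$ is a homeomorphism, and $R\geq1$ is a number, the \emph{radius} of the model.

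We will attach to $A$ four kinds of groups $B$, called \emph{blocks}. By Lemma \ref{lem:attach}(2), each adds to $C(A)$, along one boundary curve, the following surface.
\begin{center}
\begin{tabular}{l|l}
block $B$ & surface added\\ \hline
cyclic and parabolic & once-punctured annulus\\
cyclic and hyperbolic & pair of pants\\
$C(B)$ is a one-holed torus & two-holed torus\\
$C(B)$ is a twice-punctured disk & twice-punctured annulus
\end{tabular}
\end{center}

A \emph{move} on a model is one of the following two operations. The first is to increase $R$. For the second, take an extension $\Sigma\cup Q$ along a curve $\beta$, a block $B$ which adds a surface homeomorphic to $Q$, and an isometry $\eta$ as above with $\eta^+$ facing $\varphi(\beta)$. Take $N$ such that Lemma \ref{lem:attach} holds for the radius $R$. Then replace $A$ by $F_N$ and $\Sigma$ by $\Sigma\cup Q$, and extend $\varphi$ to a homeomorphism $\Sigma\cup Q\to C(F_N)$. This is possible because every homeomorphism of $\beta$ extends to a homeomorphism of $Q$. We say that this move \emph{realizes} the extension.

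A \emph{descendant} of $\m$ is a model obtained from it by finitely many moves. If $A'$ is the group of a descendant, then $A$ is a free factor of $A'$, $C(A)$ embeds in $C(A')$, and
\begin{equation}\label{eq:radius}
d(o,uo)>R\qquad\text{for all }u\in A'\ssm A.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $(A_n,\Sigma_n,\varphi_n,R_n)$ be models for $S$, each a descendant of the previous one, and let $\Gamma=\bigcup_nA_n$. Suppose that the interiors of the $\Sigma_n$ cover $S$ and that $\bigcup_n\Lambda(A_n)$ is dense in $\partial\HH$. Then $\Gamma$ is a Fuchsian group of the first kind, and $\HH/\Gamma$ is homeomorphic to $S$ and exhausted by the cores $C(A_n)$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is torsion-free, discrete by \eqref{eq:radius}, and has dense limit set. Each point of $\HH$ is interior to an ideal polygon with vertices in some $\Lambda(A_n)$, so the interiors of the $\CH(A_n)$ cover $\HH$. Since $C(A_n)$ embeds in $C(A_m)$ for all $m\geq n$, it embeds in $\HH/\Gamma$. So the interiors of the $C(A_n)$ form an increasing open cover of $\HH/\Gamma$, and the $\varphi_n$ assemble to a homeomorphism $S\to\HH/\Gamma$.
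\end{proof}

\subsection{A continuum of surfaces}\label{sec:rounds}
Fix a basis $O_1,O_2,\dots$ of $\partial\HH$ consisting of open intervals, and for each surface $S$ under consideration an exhaustion by compact sets $Z_1(S)\subset Z_2(S)\subset\cdots$. We modify a finite family of models, possibly for different surfaces, in rounds $n=1,2,\dots$. New models may join the family at the beginning of a round.

In each application we will allow only certain moves. Increasing the radius is always allowed, and we will check the following condition.
\begin{itemize}
\item[$(\star)$] Given a model, an elementary extension along a curve $\beta$, and an open interval $I\subset\Omega(A)$ facing $\varphi(\beta)$, some allowed move realizes the extension with $\Lambda(B_N)\subset I$.
\end{itemize}
Round $n$ has five steps, of which Steps 2--4 are possible by $(\star)$ and Lemma \ref{lem:topology}.
\begin{description}
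\item[Step 1] Replace each member of the family by two copies of itself, regarded as different members.
\item[Step 2] Modify each member until $Z_n(S)\subset\inte\Sigma$.
\item[Step 3] For each member such that $\Lambda(A)$ misses $O_n$, realize an elementary extension with $\Lambda(B_N)\subset O_n$.
\item[Step 4] Go through the unordered pairs $\{\m,\m'\}$ of members, one at a time. Let $A$ and $A'$ denote their current groups, which are free. Realize elementary extensions of $\m'$ until $\rk A'>\rk A$. Choose $s$ such that $A'$ is generated by elements moving $o$ by at most $s$, and increase the radius of $\m$ to at least $ns+n$.
\item[Step 5] Make finitely many further moves, to be specified in each application.
\end{description}
A \emph{branch} is obtained by following a model from the round in which it joins the family, choosing one of the two copies at each Step 1. Its \emph{group} is the union of the groups of its models.

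\begin{prop}\label{prop:continuum}
Suppose that a model for $S$ joins the family. The groups of the branches starting from it define $\cont$ hyperbolic structures on $S$, which are pairwise not quasiconformal.
\end{prop}

\begin{proof}
By Steps 2 and 3, Lemma \ref{lem:limit} applies to each of the $\cont$ branches. For a Fuchsian group $\Gamma$ and $s>0$, let $\rho_\Gamma(s)$ be the dimension of the subspace of $H_1(\Gamma;\Q)$ spanned by the elements that move $o$ by at most $s$.

Let $\Gamma$ and $\Gamma'$ be the groups of two different branches, and suppose that there is a quasiconformal homeomorphism $\HH/\Gamma'\to\HH/\Gamma$. A lift $\theta$ of it is equivariant for an isomorphism $\theta_*:\Gamma'\to\Gamma$, and by Theorem \ref{thm:qi}
$$d(o,\theta_*(u)o)\leq 2d(o,\theta(o))+\kappa\, d(o,uo)+\kappa\qquad\text{for all }u\in\Gamma'.$$
The same argument applies to $\theta^{-1}$. So for all large $n$ and all $s>0$,
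\begin{equation}\label{eq:rho}
\rho_{\Gamma'}(s)\leq\rho_\Gamma(ns+n)\qquad\text{and}\qquad\rho_{\Gamma}(s)\leq\rho_{\Gamma'}(ns+n).
\end{equation}
For large $n$ the two branches pass through different members in Step 4 of round $n$. Up to exchanging $\Gamma$ and $\Gamma'$, that step provides $A<\Gamma$, $A'<\Gamma'$ and $s$. Since $A'$ is a free factor of all later groups of its branch, $H_1(A';\Q)$ injects into $H_1(\Gamma';\Q)$. So $\rho_{\Gamma'}(s)\geq\rk A'$. By \eqref{eq:radius}, the elements of $\Gamma$ which move $o$ by at most $ns+n$ lie in $A$. So $\rho_\Gamma(ns+n)\leq\rk A<\rk A'$, contradicting \eqref{eq:rho}.
\end{proof}

\section{Clean subgroups}\label{sec:groups}

Throughout this section $G$ is a Fuchsian group of the first kind. We call a subgroup $A<G$ \emph{clean} if $A\cap gAg^{-1}$ contains no hyperbolic element for any $g\in G\ssm A$. When $G$ has no parabolic elements, this means that $A$ is malnormal. We call two subgroups $A$ and $B$ \emph{unrelated} if $A\cap gBg^{-1}$ contains no hyperbolic element for any $g\in G$.

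\begin{lemma}\label{lem:clean}
\leavevmode
\begin{enumerate}
\item Suppose that $\Gamma<G$ is clean and contains a conjugate of every primitive hyperbolic element of $G$. Then $\HH/\Gamma\to\HH/G$ induces a length-preserving bijection between the sets of primitive closed geodesics.
\item Increasing unions and free factors of clean subgroups are clean.
\item If $\gamma\in G$ is hyperbolic and primitive, $\gen\gamma$ is clean. It is unrelated to every clean subgroup which contains no conjugate of $\gamma$.
\item Given finitely many finitely generated subgroups of the second kind, there is a primitive hyperbolic $\gamma\in G$ such that $\gen\gamma$ is unrelated to all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be clean. If $g\in G$ and $g^k\in\Gamma$ is hyperbolic, then $g^k\in\Gamma\cap g\Gamma g^{-1}$, so $g\in\Gamma$. Thus primitive hyperbolic elements of $\Gamma$ are primitive in $G$. If two of them are conjugate by $g\in G$, then $g\in\Gamma$ by definition. So under the hypothesis of (1), the inclusion induces a bijection between conjugacy classes of primitive hyperbolic elements. It commutes with inversion, which proves (1).

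Part (2) follows from the definition and the fact that free factors are malnormal. In (3), $\gen\gamma$ is clean because it is the stabilizer of the axis of $\gamma$, and the second statement follows from the observation on roots just made. For (4), use Lemma \ref{lem:fg}(3) and the density of axes to choose $\gamma$ with axis outside the corresponding sets $\GG(\cdot)$.
\end{proof}

The next proposition is the main step in the proof of Theorem \ref{thm:covers}.

\begin{prop}\label{prop:combination}
Let $A$, $B$ and $\Delta$ be pairwise unrelated finitely generated subgroups of $G$ of the second kind, with $A$ and $B$ nontrivial and clean. Let $I\subset\Omega(A)$ be an open interval. Then there is a hyperbolic element $\eta\in G$ with $\eta^+\in I$ and $\eta^-\in\Omega(B)$ such that, for all large $N$, the group $F_N=A*\eta^{2N}B\eta^{-2N}$ is clean and unrelated to $\Delta$.
\end{prop}

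The idea is that a new closed geodesic of $\HH/F_N$ runs for a long time along the axis of $\eta$, and that there is only one place in $\HH/F_N$ where a closed geodesic can do so.

\begin{proof}
\emph{Choice of $\eta$.} Pick $\xi\in I\ssm\Lambda(B)$ and then $\zeta\in\Omega(B)\ssm(\Lambda(A)\cup G\xi)$. For small enough disjoint closed intervals $I'\subset I$ around $\xi$ and $J'\subset\Omega(B)$ around $\zeta$, the compact set
$$K=\Lambda(A)\cup\Lambda(B)\cup\bigcup_{a\in A\ssm\{1\}}aI'\cup\bigcup_{b\in B\ssm\{1\}}bJ'$$
is disjoint from $I'\cup J'$. Given a point of $I'$ and a point of $J'$, take coordinates sending them to $\infty$ and $0$. For $x,y\in K$, the ratio $|x|/|y|$ is the absolute value of a cross-ratio of the four points. By compactness it is bounded by a constant $\lambda_0$ independent of all four.

Let $\GG=\GG(A)\cup\GG(B)\cup\GG(\Delta)$. It is $G$-invariant, closed and nowhere dense, by Lemma \ref{lem:fg}(3). So infinitely many primitive hyperbolic elements $\eta\in G$ have $\eta^+\in\inte I'$, $\eta^-\in\inte J'$ and axis outside $\GG$. Their axes all meet a fixed compact set, so by discreteness only finitely many of them have multiplier $\lambda\leq\lambda_0$. We fix one with $\lambda>\lambda_0$, call its axis $L$, and use the notation of Section \ref{sec:attach}. Thus
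\begin{equation}\label{eq:eta}
L\notin\GG\qquad\text{and}\qquad K\cap\eta^kK=\emptyset\quad\text{for all }k\neq0.
\end{equation}
For large $N$, the ideal points of $E_r$ lie in $I'$ and those of $\eta^{-2N}D_r=D_{1/r}$ lie in $J'$. Hence
\begin{equation}\label{eq:K}
P_N^-\cap\partial\HH\subset K\qquad\text{and}\qquad P_N^+\cap\partial\HH\subset\eta^{2N}K.
\end{equation}
Fix a unit vector $v$ tangent to $L$, and an isometry-invariant distance $d$ on the unit tangent bundle of $\HH$.

\begin{claim}
Suppose that, for $N$ in an infinite set, we are given $f_N\in G$ and a unit vector $w_N$ tangent to a geodesic with both endpoints in $\Lambda(F_N)$. If $d(f_Nv,w_N)\to0$, then $f_N\in F_N\gen\eta$ for infinitely many $N$.
\end{claim}

\emph{Proof of the claim.} We may pass to subsequences, and apply an element of $F_N$ to both $f_N$ and $w_N$. So we may assume that the base point $p_N$ of $w_N$ lies in $W_A$ for all $N$, or in $W_B$ for all $N$. Conjugation by $\eta^{-2N}$ exchanges the roles of $(A,\eta)$ and $(B,\eta^{-1})$, so we may assume that $p_N\in W_A$. The points $p_N$ project into a compact subset of $\HH/G$. By Lemma \ref{lem:fg}(1), after applying elements of $A$, they converge to a point $p\in\HH\cup\Omega(A)$.

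Let $x_N$ and $y_N$ be the endpoints of the geodesic tangent to $w_N$. By \eqref{eq:limit} they lie in $\Lambda(A)\cup A\cdot E_r$, and these compact sets decrease to $\Lambda(A)\cup A\eta^+$ as $N\to\infty$. So
\begin{equation}\label{eq:acc}
\text{every accumulation point of $(x_N)$ or $(y_N)$ lies in }\Lambda(A)\cup A\eta^+.
\end{equation}

\begin{description}
\item[Case 1] $p\in\HH$. By discreteness we may assume that $f_N=f$ is constant. Then $w_N\to fv$, so $f\eta^-\in\Lambda(A)\cup A\eta^+$ by \eqref{eq:acc}. No element of $G$ sends $\eta^-$ to $\eta^+$, so $f\eta^-\in\Lambda(A)$. By Lemma \ref{lem:fg}(2), a nontrivial power of $f\eta f^{-1}$ lies in $A$. Hence $L\in\GG(A)$, contradicting \eqref{eq:eta}. So this case does not occur.

\item[Case 2] $p\in\Omega(A)$. Along a subsequence one of the endpoints, say $y_N$, converges to $p$. By \eqref{eq:acc} we have $p\in A\eta^+$, and after applying a fixed element of $A$ we get $p=\eta^+=\infty$. Then \eqref{eq:limit} gives $|y_N|\geq r^2/c$ for large $N$. On the other hand $|p_N|\leq r$, since $p_N\in W_A$. As $E_{r^2/c}$ is convex and does not contain $p_N$, it does not contain $x_N$. So $|x_N|\leq c$.

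Choose integers $k_N$ with $1\leq|\eta^{-k_N}p_N|<\lambda$. Then $k_N\to\infty$ and $\lambda^{k_N}\leq r$, so $\eta^{-k_N}x_N\to0$ and $\eta^{-k_N}y_N\to\infty$. Therefore a subsequence of $\eta^{-k_N}w_N$ converges to a vector tangent to $L$, and $\eta^{-k_N}f_Nv$ has the same limit. By discreteness we may assume that $\eta^{-k_N}f_N=f$ is constant. Then $fv$ is tangent to $L$, so $fL=L$ and $f\in\gen\eta$. Hence $f_N\in\gen\eta$.
\end{description}
This proves the claim.

\medskip
Call a hyperbolic element of $F_N$ \emph{new} if it is not conjugate in $F_N$ into $A$ or $B_N$. By Lemma \ref{lem:attach}(4), a new element has an $F_N$-conjugate whose axis $\ell_N$ joins $P_N^-$ to $P_N^+$. The endpoints of $\eta^{-N}\ell_N$ then lie in $D_{c/r}$ and $E_{r/c}$. So for any sequence of such axes,
\begin{equation}\label{eq:converge}
\eta^{-N}\ell_N\to L\qquad\text{as }N\to\infty.
\end{equation}

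\emph{The groups $F_N$ and $\Delta$ are unrelated for large $N$.} A hyperbolic element of $F_N$ which is conjugate in $G$ into $\Delta$ must be new, since $A$ and $B$ are unrelated to $\Delta$. If there were such elements for infinitely many $N$, we would get axes $\ell_N\in\GG$ satisfying \eqref{eq:converge}. Since $\GG$ is closed and $G$-invariant, this contradicts $L\notin\GG$.

\medskip
\emph{The group $F_N$ is clean for large $N$.} Otherwise, for infinitely many $N$ there are $g_N\in G\ssm F_N$ and a hyperbolic element $u_N\in F_N$ with $g_Nu_Ng_N^{-1}\in F_N$. We are free to multiply $g_N$ on either side by elements of $F_N$, conjugating $u_N$ accordingly. If neither $u_N$ nor $g_Nu_Ng_N^{-1}$ were new, we could thus assume that both lie in $A\cup B_N$. They would lie in the same factor, as $A$ and $B$ are unrelated, and then so would $g_N$, as the factors are clean. This is impossible.

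So, replacing $(u_N,g_N)$ by $(g_Nu_Ng_N^{-1},g_N^{-1})$ if necessary, we may assume that $u_N$ is new and that its axis $\ell_N$ joins $x_N\in P_N^-$ to $y_N\in P_N^+$. By \eqref{eq:converge} there are unit vectors $v_N$ tangent to $\ell_N$ with $d(\eta^Nv,v_N)\to0$. The geodesic $g_N\ell_N$ is the axis of an element of $F_N$, so the claim applies to $f_N=g_N\eta^N$ and $w_N=g_Nv_N$. For some large $N$ we therefore have $g_N\in F_N\eta^k$, with $k$ an integer.

It follows that $\eta^k\ell_N$ has both endpoints in $\Lambda(F_N)$, which is contained in $K\cup\eta^{2N}K$ by \eqref{eq:limit} and \eqref{eq:K}. Now we use the second part of \eqref{eq:eta}. Since $x_N\in K$, we get $k\in\{0,2N\}$. Since $y_N\in\eta^{2N}K$, we get $k\in\{0,-2N\}$. So $k=0$ and $g_N\in F_N$, a contradiction.
\end{proof}

To produce genus we need to place a given element inside a clean one-holed torus group.

\begin{lemma}\label{lem:torus}
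Let $\Delta<G$ be finitely generated and of the second kind, and let $\gamma\in G$ be a primitive hyperbolic element with $\gen\gamma$ unrelated to $\Delta$. Then $\gamma$ lies in a clean subgroup $T<G$, unrelated to $\Delta$, such that $C(T)$ is a one-holed torus.
\end{lemma}

\begin{proof}
Let $I_1$ and $I_2$ be the components of $\Omega(\gen\gamma)$. By Lemma \ref{lem:clean}(3) and (4) and Proposition \ref{prop:combination}, we can attach a cyclic hyperbolic group to $\gen\gamma$ in $I_1$, getting a clean group $F'=\gen\gamma*\gen{\delta_1}$ unrelated to $\Delta$. By Lemma \ref{lem:attach}(1), $I_2\subset\Omega(F')$. Attaching in the same way a cyclic hyperbolic group to $F'$ in $I_2$, we get a clean group $F''=\gen\gamma*\gen{\delta_1}*\gen{\delta_2}$ unrelated to $\Delta$. It has no parabolic elements, by Lemma \ref{lem:attach}(2).

Let $T=\gen{\gamma,\delta_1\delta_2}$. It is a free factor of $F''$, so it is clean and unrelated to $\Delta$. By Lemma \ref{lem:attach}(1) there are closed intervals $V_i\subset I_i$ such that $\delta_i^{\pm1}$ maps the complement of $V_i$ into $\inte V_i$. So $\delta_1\delta_2$ maps $V_1$ into itself, and its inverse maps $V_2$ into itself. Hence $\delta_1\delta_2$ has a fixed point in each $I_i$, and its axis crosses that of $\gamma$.

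The core $C(T)$ is compact with fundamental group free of rank two, so it is a pair of pants or a one-holed torus. The commutator of two hyperbolic isometries has trace less than $2$ exactly when their axes cross, and this trace is the same for all bases of $T$ (see \cite{goldman}). A pair of pants has a basis with disjoint axes, given by two boundary curves. So $C(T)$ is a one-holed torus.
\end{proof}

\section{Proof of Theorem \ref{thm:covers}}\label{sec:covers}

Write $Y=\HH/G$, and list the primitive hyperbolic elements of $G$ as $\gamma_1,\gamma_2,\dots$. We run the construction of Section \ref{sec:rounds} for the single surface $S$, allowing only moves which produce clean subgroups of $G$.

\subsubsection*{The first model}
If $S$ has positive genus, it contains an admissible one-holed torus, and Lemma \ref{lem:torus}, with $\Delta$ trivial, gives a clean subgroup with this core. Otherwise $S$ has infinitely many ends which are not punctures, so it contains an admissible pair of pants with three boundary curves. The group $F'$ in the proof of Lemma \ref{lem:torus} is then a clean subgroup with this core. In both cases we start from the resulting model, with radius $1$.

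\subsubsection*{Condition $(\star)$}
Let $A$ be the group of a model. By Proposition \ref{prop:combination}, with $\Delta$ trivial, and Lemma \ref{lem:attach}, it is enough to find a clean block $B<G$ of the required kind which is unrelated to $A$. If the extension is of kind (a), then $S$ has a puncture, so by hypothesis $G$ contains a parabolic element. The group it generates has no hyperbolic elements, so it is clean and unrelated to $A$. For the other two kinds, Lemma \ref{lem:clean}(4) gives a primitive hyperbolic $\gamma$ with $\gen\gamma$ unrelated to $A$. We take $B=\gen\gamma$ for kind (b), and for kind (c) the group $T$ given by Lemma \ref{lem:torus} with $\Delta=A$.

\subsubsection*{Step 5 of round $n$}
Consider each member of the family whose group $A$ contains no conjugate of $\gamma_n$. By Lemma \ref{lem:clean}(3), $\gen{\gamma_n}$ is clean and unrelated to $A$. Since $S$ is not flute-like, Lemma \ref{lem:topology}(2) gives an elementary extension of kind (b) or (c). We realize it as above, with $\gamma=\gamma_n$. After this step, the group of every member contains a conjugate of $\gamma_n$.

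\subsubsection*{Conclusion}
The group $\Gamma$ of any branch is clean, by Lemma \ref{lem:clean}(2), and contains a conjugate of every $\gamma_n$. By Lemma \ref{lem:clean}(1), the covering $\HH/\Gamma\to Y$ induces a length-preserving bijection between the sets of primitive closed geodesics. By Proposition \ref{prop:continuum}, the surfaces $\HH/\Gamma$ are $\cont$ pairwise not quasiconformal hyperbolic structures on $S$. This proves Theorem \ref{thm:covers}. \qed

\medskip
Corollary \ref{cor:every} follows because every puncture of a hyperbolic surface is a cusp. Corollary \ref{cor:closed} follows because flute-like surfaces have punctures.

\begin{rmk}\label{rmk:sharp}
A cover of a surface without cusps has no cusps, so the assumption on punctures is needed to get covers. The assumption that $S$ is not flute-like is needed too. For a hyperbolic surface $X$, let $\overline H(X)$ be the quotient of $H_1(X;\Q)$ by the span of the loops around cusps. If every primitive closed geodesic of $Y$ has a closed lift to a cover $X$, then $\overline H(X)$ surjects onto $\overline H(Y)$. But $\overline H(X)$ is finite-dimensional when $X$ is flute-like, while $\overline H(Y)$ is infinite-dimensional when $Y$ has infinite genus.
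\end{rmk}

\section{Proof of Theorem \ref{thm:universal}}\label{sec:universal}

It is enough to find a discrete multiset $\LL$ that works for all flute-like surfaces. Indeed, a structure $Y$ on the flute surface with $\LL(Y)=\LL$ has a cusp, so Theorem \ref{thm:covers} applied to $Y$ takes care of all other infinite-type surfaces.

We will insert missing lengths as boundary curves of twice-punctured disks. Such a disk contains other closed geodesics, and we first check that these are longer by a definite amount. The \emph{trace} of a closed geodesic of length $\ell$ is $2\cosh(\ell/2)$.

\begin{lemma}\label{lem:disk}
For every $t\geq3$ there is a block $B(t)$ whose core is a twice-punctured disk with boundary of trace $t$, and in which all other primitive closed geodesics have trace at least $t+4$.
\end{lemma}

\begin{proof}
Let $\sigma=\sqrt{t+2}>2$, and let $B(t)$ be generated by
$$p=\begin{pmatrix}1&\sigma\\0&1\end{pmatrix}\qquad\text{and}\qquad q=\begin{pmatrix}1&0\\-\sigma&1\end{pmatrix}.$$
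The element $p$ pairs the geodesics joining $\infty$ to $\pm\sigma/2$, and $q$ pairs those joining $0$ to $\pm2/\sigma$. These four geodesics bound a fundamental polygon. So $B(t)$ is free on $p$ and $q$, and its core is a twice-punctured disk whose boundary is represented by $pq$.

Every hyperbolic element is conjugate to a word $p^{m_1}q^{n_1}\cdots p^{m_k}q^{n_k}$ with nonzero exponents. If $k=1$, its trace has absolute value $|2-m_1n_1(t+2)|$. This equals $t$ when $m_1n_1=1$, which gives the boundary curve, and is at least $t+4$ otherwise.

Suppose that $k\geq2$. Setting $J(x)=\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$, we have $p^mq^n=-J(m\sigma)J(n\sigma)$. Let $\mu>1$ satisfy $\mu+\mu^{-1}=\sigma$. If $|x|\geq\sigma$, then $J(x)$ preserves the cone $\{(y_1,y_2):|y_1|\geq\mu|y_2|\}$, and on this cone it multiplies $|y_1|$ by at least $\sigma-\mu^{-1}=\mu$. So the word has spectral radius at least $\mu^{2k}\geq\mu^4$. Its trace therefore has absolute value at least $\mu^4+\mu^{-4}=t^2-2\geq t+4$.
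\end{proof}

List the flute-like surfaces as $S_1,S_2,\dots$, with $S_1$ the flute surface. We run the construction of Section \ref{sec:rounds}, starting from one model for $S_1$ with group $B(4)$. In round $n$ we allow only moves which create no new closed geodesic of trace at most $n+2$. We will maintain the following property.
\begin{itemize}
\item[$(\mathrm{P}_n)$] For each $t\leq n+2$, the cores of all members of the family have the same number of primitive closed geodesics of trace $t$.
\end{itemize}
It holds at the beginning of round $1$. Assume that it holds at the beginning of round $n$.

\subsubsection*{A model for $S_n$}
If $n\geq2$, take a copy of any member which is a model for $S_1$. Its core is a punctured disk, like every admissible subsurface of the flute surface. The surface $S_n$ contains an admissible disk with the same number of punctures. So we can regard the copy as a model for $S_n$, and we let it join the family. This preserves $(\mathrm{P}_n)$.

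\subsubsection*{Condition $(\star)$}
There are blocks of each of the first three kinds without closed geodesics of trace at most $n+2$. This is clear for cyclic groups. For tori, repeat the construction in the proof of Lemma \ref{lem:torus}, with Lemma \ref{lem:attach} in place of Proposition \ref{prop:combination}, starting from three cyclic groups of large translation length. By Lemma \ref{lem:attach}(4), all closed geodesics of the resulting torus can be made as long as we wish.

Attach such a block $B$ using any hyperbolic isometry $\eta$ with $\eta^+\in I$ and $\eta^-\in\Omega(B)$. By Lemma \ref{lem:attach}(4), the move is allowed for large $N$. So $(\star)$ holds, and Steps 1--4 preserve $(\mathrm{P}_n)$.

\subsubsection*{Step 5 of round $n$}
For a member $\m$, let $\nu_\m(t)$ be the number of primitive closed geodesics of trace $t$ in its core, and let $\nu(t)=\max_\m\nu_\m(t)$. There are finitely many members, each with discrete spectrum. So $\nu(t)$ is finite, and it vanishes for all but finitely many $t\in(n+2,n+3]$.

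For each member $\m$ and each $t\in(n+2,n+3]$, attach $\nu(t)-\nu_\m(t)$ copies of $B(t)$ to $\m$, one after the other. The required extensions exist by Lemma \ref{lem:topology}(2). Each time, take $N$ so large that the geodesics in Lemma \ref{lem:attach}(4) have trace greater than $n+3$. By Lemma \ref{lem:disk}, attaching $B(t)$ then creates exactly one primitive closed geodesic of trace at most $n+3$, and its trace is $t$. So these moves are allowed, and after them $(\mathrm{P}_{n+1})$ holds.

\subsubsection*{Conclusion}
At the end of round $n$, all members have the same finite multiset of lengths of primitive closed geodesics of trace at most $n+3$, and later rounds do not change it. Let $\LL$ be the increasing union of these multisets, which is discrete. If $\Gamma$ is the group of a branch, each closed geodesic of $\HH/\Gamma$ lies in the core of one of its models, by Lemma \ref{lem:limit}. So $\LL(\HH/\Gamma)=\LL$. By Proposition \ref{prop:continuum}, each $S_n$ carries $\cont$ pairwise not quasiconformal hyperbolic structures of this form. This proves Theorem \ref{thm:universal}. \qed

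\end{document}
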